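# Borel summability in an analytic germ for singular PDEs: a stability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a germ of holomorphic vector field with nilpotent linear part, and let $P$ be an analytic germ. We give a necessary and sufficient condition for the formal solutions of all systems $Xy=F(x,y)$, with $D_yF(0,0)$ invertible, to be $P$-$k$-summable. The condition is the Lyapunov stability of a normalized vector field. When it fails, generic scalar linear equations already have non-summable solutions. We also prove $P$-summability for fully nonlinear systems of any order under a Hurwitz condition on the principal symbol.

## 1. Introduction

### The problem and previous results

Let $P\ne0$ be a holomorphic germ at $0\in\mathbb C^d$ with $P(0)=0$. Call a holomorphic germ $F:(\mathbb C^d\times\mathbb C^N,0)\to(\mathbb C^N,0)$ *admissible* if $D_yF(0,0)$ is invertible. Carrillo and Hurtado [CH] studied
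$$P\,L(y)=F(x,y),\qquad L(P)=\phi P,\tag{1}$$
where the vector field $L$ and the function $\phi$ are holomorphic. They proved that the formal solution is Gevrey in $P$. Carrillo and Lastra [CL] obtained Gevrey bounds for
$$P^mL_m(y)+\dots+PL_1(y)=F(x,y),\tag{2}$$
with $L_j$ of order $j$. They present such bounds as a first step towards $P$-summability in the sense of Mozo-Fernández and Schäfke [MS], which they call "a difficult phenomenon far from being understood".

To my knowledge, the best previous summability results are the following.

- Canalis-Durand, Mozo-Fernández and Schäfke [CDMS] treat $\varepsilon^\sigma x^{r+1}y'=F$.
- Carrillo and Mozo-Fernández [CM] and Carrillo [C] treat (1) when $P$ is a monomial and $L$ is linear and diagonal, with its nonzero eigenvalues on one ray.
- For non-monomial $P$, two examples are treated in [MS].

When $P$ is a coordinate there is a larger literature, including [H, LCZ, N, O, YY]. It concerns particular classes of operators or assumes global continuation of the data. No criterion for a general germ was known.

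### A criterion for first order systems

Write $B_r$ for the ball of radius $r$ and $H_r$ for the Banach space of bounded holomorphic functions on it. We say that $-V$ is *stable* if $V(0)=0$ and the origin is Lyapunov stable for $\dot x=-V(x)$ in positive real time.

Let $X\neq0$ be a germ of holomorphic vector field with $X(0)=0$ and nilpotent, possibly zero, linear part. This includes $X=PL$ in (1). Every admissible system $Xy=F(x,y)$ has a unique formal solution vanishing at $0$. The scalar equation $y-\varepsilon Xy=f$ has the formal solution
$$\hat y_{\varepsilon,f}=\sum_{n\ge0}\varepsilon^nX^nf .$$

**Theorem A.** *For any such $X$, any $P$ and any real $k>0$, the following are equivalent.*

*(a) The formal solution of every admissible system $Xy=F(x,y)$ is $P$-$k$-summable.*

*(b) For arbitrarily small $R$, the pairs $(\varepsilon,f)$ for which $\hat y_{\varepsilon,f}$ is $P$-$k$-summable form a non-meagre subset of $\mathbb C^*\times H_R$.*

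*(c) $X=hV$ with $h$ and $V$ holomorphic, $|h|\asymp|P|^k$ near $0$, $V(P)=P$, and $-V$ stable.*

In particular, all equations (1) with a given $L\ne0$ have $P$-1-summable solutions if and only if $\phi(0)\ne0$ and $-L/\phi$ is stable. There is also a dichotomy for individual directions.

**Theorem B.** *Let $X=PL$ with $L(P)=\phi P$ and $\phi(0)\neq0$. Put $V=L/\phi$.*

*(i) If $-V$ is stable, the formal solution of (1) is $P$-1-summable in every direction containing no eigenvalue of $D_yF(0,0)/\phi(0)$.*

*(ii) Otherwise, for all small $R$ and all $(\varepsilon,f)$ outside a meagre subset of $\mathbb C^*\times H_R$, the series $\hat y_{\varepsilon,f}$ is $P$-1-summable in no direction.*

Section 5 gives consequences. Among germs with an isolated critical point, exactly the quasi-homogeneous ones can occur in (a). In dimension three, summability can depend on the Brjuno condition, although no small divisors occur in the formal solution.

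### Systems of any order

Let $V_1,\dots,V_p$ be holomorphic vector fields with $V_i(0)=0$ and $V_i(P)=\phi_iP$, where $\phi_i$ is holomorphic. For a word $I=(i_1,\dots,i_j)$ put $X_I=(PV_{i_1})\cdots(PV_{i_j})$, with $X_\emptyset=1$. Consider a system of $N$ equations
$$\mathcal F\big(x,(X_Iy)_{|I|\le m}\big)=0,\tag{3}$$
where $\mathcal F(x,(u_I))$ is holomorphic and $\mathcal F(0)=0$. Put $A_I=D_{u_I}\mathcal F(0)$ and
$$M(\zeta)=\sum_I A_I\zeta_{i_1}\cdots\zeta_{i_j},\qquad \varphi=(\phi_i(0))_i,\qquad v(x)=(\langle DV_i(0)x,x\rangle)_i .$$
The Hermitian product is linear in its first argument. Let $M_m$ be the part of $M$ of degree $m$.

**Theorem C.** *Suppose that $A_\emptyset$ and $M_m(\varphi)$ are invertible, and that*
$$\det M_m(v(x)+s\varphi)\ne0\quad\text{for }|x|=1,\ \operatorname{Re}s\ge0.\tag{H}$$
*Then (3) has a unique formal solution vanishing at $0$. It is $P$-1-summable in every direction containing no root of the polynomial $\xi\mapsto\det M(\xi\varphi)$.*

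This covers (2) when the $L_j$ are polynomials of degree at most $j$ in such fields, without constant term, and the hypotheses on $M_m$ hold. It also allows nonlinearities in the derivatives, a problem raised in [CL].

Consider the family in [CL, Example 6.4]:
$$P=x^\alpha,\qquad L_j=\sum_{|\beta|=j}b_\beta(x)x^\beta\partial^\beta,\qquad \ell(\zeta)=\sum_{|\beta|=m}b_\beta(0)\zeta^\beta .$$
Assume $\ell(\alpha)\ne0$. With $V_i=x_i\partial_i$, condition (H) says that all roots $s$ of $\ell(\eta+s\alpha)$ have negative real part, for all nonzero $\eta\in\mathbb R_{\ge0}^d$. This holds, for instance, for $P=x_1x_2$ and $L_m=x_1^m\partial_1^m+x_2^m\partial_2^m$. In this family the half-plane condition is sharp up to its boundary.

**Proposition D.** *Let the $b_\beta$ be constant, with $\ell(\alpha)\ne0$. Suppose $\ell(\eta+s\alpha)=0$ for some $\eta\in\mathbb R^d_{\ge0}$ and $\operatorname{Re}s>0$. Then for $f$ outside a meagre subset of $H_R$, the formal solution of $y-P^mL_my=f$ is $P$-1-summable in no direction.*

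For $m\ge2$ I do not claim a complete classification.

**Sources of ideas.** Adding a variable $t=P$ is the method of [CL]. Exploiting polynomial dependence on a parameter goes back to Il'yashenko and Pérez-Marco; see [PM]. Condition (H) is modelled on [KKS]. Weighted $L^1$ convolution norms are used as in [Co].

## 2. Preliminaries

Put $Z=\{P=0\}$. The constants $C,c>0$ may change from line to line.

Following [MS], a formal series $\hat y$ is *$P$-$k$-summable in the direction $\theta$* if there are $r,C>0$, $\beta>\pi/(2k)$, functions $y_n\in H_r$, and a holomorphic function $y$ on
$$\Pi=\{x\in B_r\setminus Z:\ |\arg P(x)-\theta|<\beta\}$$
such that, for all $n\geq 0$,
$$y_n\equiv\hat y \bmod P^n,\qquad \|y_n\|\le C^{n+1}n!^{1/k},\qquad |y-y_n|\le C^{n+1}n!^{1/k}|P|^n\ \text{ on }\Pi.\tag{4}$$
If $\beta>\pi$, a point of $\Pi$ includes a choice of $\arg P$. The series is *$P$-$k$-summable* if this holds in all but finitely many directions modulo $2\pi$.

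We use the classical Borel–Laplace theory with Banach coefficients [B], and the following facts.

**(S1)** If $\hat W\in H_r[[t]]$ is 1-summable in the direction $\theta$, then $\hat W(P(x),x)$ is $P$-1-summable in that direction. This is immediate from (4).

**(S2)** [CMS] If $P_0^{p_0}/P_1^{p_1}$ is a unit for positive integers with $p_0/k_0=p_1/k_1$, then $P_0$-$k_0$-summability and $P_1$-$k_1$-summability coincide. If there are no such integers, a series summable in both senses converges.

**(S3)** (Ramis–Sibuya [RS, B].) Let finitely many sectors cover a punctured disc, each carrying a bounded holomorphic Banach-valued function. Suppose the differences are $O(e^{-c/|t|})$ on the overlaps. Then the functions have a common Gevrey-1 asymptotic expansion.

**Formal solutions.** Choose linear coordinates in which the linear part of $X(x_i)$ involves only the $x_j$ with $j>i$. Give $x_i$ the weight $d+i-1$. Then $X$ strictly raises weighted order. With $A=D_yF(0,0)$, the map $y\mapsto A^{-1}(Xy-F(x,y)+Ay)$ is therefore a contraction on formal series vanishing at $0$. This gives existence and uniqueness. The weights also give
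$$\operatorname{ord}X^nf\ge n/(2d).\tag{5}$$

## 3. Stability implies summability

We prove Theorem B(i). Replace $F$ by $F/\phi$ and put $A=D_yF(0,0)$. The equation becomes $PVy=F(x,y)$. Since $V(P)=P$, it is solved by $W(P(x),x)$ whenever
$$t^2\partial_tW+tVW=F(x,W).\tag{6}$$

Composing the real flow with the flow for bounded complex time gives the following consequence of stability.

> $(*)$ For all $T,r_0>0$ there is $r>0$ such that $\exp(-\sigma V)x$ is defined, holomorphic and in $B_{r_0}$ for $x\in B_r$, $\operatorname{Re}\sigma>-T$ and $|\operatorname{Im}\sigma|<T$.

**Step 1: an ordinary differential equation.** Fix a direction $\theta$ containing no eigenvalue of $A$. Rotating $t$ and multiplying $F$ by $e^{-i\theta}$, we may assume $\theta=0$. For small $\delta>0$, each eigenvalue $\lambda$ admits an angle $\alpha_\lambda$ with $|\alpha_\lambda|<\pi/2-2\delta$ and $\operatorname{Re}(\lambda e^{i\alpha_\lambda})<0$. For $\rho>0$ let
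$$\Sigma_\rho=\rho+\{z\neq 0:|\arg z|<\pi/2+2\delta\}.$$
Translation by $e^{i\alpha_\lambda}\mathbb R_+$ maps this domain into itself. With $\pi_\lambda$ the spectral projections of $A$, put
$$Kg(z)=-\sum_\lambda\int_0^{e^{i\alpha_\lambda}\infty}e^{Au}\pi_\lambda\, g(z+u)\,du .$$
The operator $K$ acts on bounded holomorphic functions on $\Sigma_\rho$, with a norm bound $K_0$ independent of $\rho$. Integration by parts shows that $Kg$ is the unique bounded solution of $w'+Aw=g$.

Choose first $b>0$ and then $r_0>0$ so small that
$$K_0\|D_yF-A\|\le\tfrac12,\qquad K_0|F(x,0)|\le \tfrac b2\qquad(|x|<r_0,\ |y|\le b).$$
For every holomorphic curve $\chi:\Sigma_\rho\to B_{r_0}$, the map $w\mapsto K(Aw-F(\chi,w))$ is a contraction of the ball of radius $b$. Hence
$$-w'=F(\chi(z),w)\tag{7}$$
has exactly one solution on $\Sigma_\rho$ with $|w|\le b$.

**Step 2: a solution on a large sector.** Let $|\arg z_0|<\pi/2+\delta$, and choose $\rho$ with $\frac12|z_0|\sin\delta<\rho<|z_0|\sin\delta$. Then $z_0\in\Sigma_\rho$, and $|z|\ge\rho\cos2\delta$ on $\Sigma_\rho$. By $(*)$ there is $r>0$, independent of $z_0$, such that
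$$\chi(z)=\exp\big(-(\log z-\log z_0)V\big)x\tag{8}$$
maps $\Sigma_\rho$ into $B_{r_0}$ for all $x\in B_r$. Define $W(1/z_0,x)=w(z_0)$, where $w$ solves (7).

By uniqueness this value does not depend on $\rho$. It is holomorphic in $(z_0,x)$, because the iterates of the contraction are. For $z_1$ near $z_0$, the data $(z_1,\chi(z_1))$ define the same curve $\chi$, so $W(1/z_1,\chi(z_1))=w(z_1)$. Differentiating at $z_1=z_0$ gives (6).

Undoing the rotation, we obtain a solution $W_\theta$ of (6), bounded by $b$, on $\{|\arg t-\theta|<\pi/2+\delta\}\times B_r$.

**Step 3: differences.** Choose finitely many such directions, including the given one, whose sectors cover $\mathbb C^*$. Use common small values of $b$ and $r$, and shrink the sectors slightly.

Let $1/z_0$ lie in an overlap and let $x\in B_{r/2}$. With $\chi$ as in (8), the function $g(z)=(W_\theta-W_{\theta'})(1/z,\chi(z))$ is holomorphic and bounded by $2b$ on a disc $|z-z_0|<c|z_0|$. It satisfies $-g'=A(z)g$ with $A(z)$ close to $A$, so $|g|\le C|g'|$.

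By Cauchy's inequality, decreasing the radius of the disc by $eC$ divides the supremum of $|g|$ by at least $e$. Iterating gives $|g(z_0)|\le Ce^{-c|z_0|}$, uniformly in $x$.

By (S3), the $W_\theta$ have a common Gevrey-1 expansion $\hat W\in H_{r/2}^N[[t]]$, and it solves (6) formally. Its constant term $w_0$ is small and satisfies $F(x,w_0)=0$, so $w_0(0)=0$. Thus $\hat W(P(x),x)$ is the formal solution of (1). The sectors have opening greater than $\pi$, so (S1) proves Theorem B(i). ∎

**Proof of (c)⇒(a)⇒(b) in Theorem A.** If $|h|\asymp|P|^k$, comparing vanishing orders along $Z$ shows that $k=p_0/p_1$ is rational. Moreover $h=uQ$, where $u$ is a unit and $Q^{p_1}=P^{p_0}$. Then $V(Q)=kQ$. Theorem B(i), applied to $Q$ and $L=uV$, gives (a) by (S2). Finally, (a) implies (b) after subtracting the constant $f(0)$ from $y$. ∎

## 4. Summability implies stability

We will recover the flow of $X$ from $\hat y_{\varepsilon,f}$ by passing to $\varepsilon=\infty$. Throughout, $R$ is so small that the germs under consideration are holomorphic near $\overline{B_R}$. An *arc* is a germ of holomorphic map from $(\mathbb C,0)$ to $\mathbb C^d$.

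### 4.1 Uniformity

For a finite set $\Theta$ of directions, let $\mathrm U(R,\Theta)$ denote the following property. There are a disc $\Delta\Subset\mathbb C^*$ and constants $r,C,\beta$ with which (4) holds for $\hat y_{\varepsilon,f}$, for all $\theta\in\Theta$, all $\varepsilon\in\Delta$ and all $f$ in the unit ball of $H_R$.

**Lemma 1.** *If the set in (b) is non-meagre, then $\mathrm U(R,\Theta)$ holds for sets $\Theta$ with arbitrarily small gaps. If the set of pairs summable in at least one direction is non-meagre, then $\mathrm U(R,\{\theta\})$ holds for some $\theta$.*

*Proof.* Let $E(\Theta,\nu)$ be the set of pairs for which (4) holds for all $\theta\in\Theta$, with $r=1/\nu$, $C=\nu$ and $\beta=\pi/(2k)+1/\nu$. Each Taylor coefficient of $\hat y_{\varepsilon,f}$ is continuous in $(\varepsilon,f)$, so this set is closed by Montel's theorem.

Summability is an open condition on the direction. The given set is therefore covered by countably many $E(\Theta,\nu)$, where $\Theta$ consists of rational numbers and has the required form. One of these sets has an interior point. Linearity in $f$ finishes the proof. ∎

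Under $\mathrm U(R,\Theta)$ we decrease $r$ so that $r\le R/2$ and the following holds.

> $(**)$ If $g$ is holomorphic on $B_R$ and $y_n-g$ is formally divisible by $P^j$, then the quotient is holomorphic on $B_r$.

This is possible by Weierstrass division on a fixed polydisc.

**Lemma 2.** *Assume $\mathrm U(R,\Theta)$, and that $X^jf$ is divisible by powers of $P$ tending to infinity with $j$. Let $\gamma$ be an arc with $\gamma(0)\in Z\cap B_r$ and $P(\gamma(t))=t^m$. Then*
$$\hat u_\varepsilon(t)=\sum_j\varepsilon^j(X^jf)(\gamma(t))$$
*is $km$-summable in the directions $(\theta+2\pi l)/m$, for $\theta\in\Theta$ and $l\in\mathbb Z$. The constants are uniform for $\varepsilon\in\Delta$ and $\|f\|\le1$.*

*Proof.* By $(**)$, $y_n\circ\gamma$ and $\hat u_\varepsilon$ agree modulo $t^{mn}$. Cauchy's inequalities on a fixed disc give Gevrey bounds for the coefficients. They also show that $y_n\circ\gamma$ differs from the corresponding truncation of $\hat u_\varepsilon$ by at most $C^{n+1}n!^{1/k}|t|^{mn}$. By (4), the same is true of $y\circ\gamma$. ∎

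**Lemma 3.** *Let $\chi$ be an arc with $\chi(0)\in B_R$, and let $\Omega\ni0$ be a domain in $\mathbb C$. If $f\circ\chi$ extends holomorphically to $\Omega$ for all $f\in H_R$, then $\chi$ extends to $\Omega$ with $|\chi|\le R$. If $\Omega=\mathbb C$, then $\chi$ is constant.*

*Proof.* The coordinate functions give the extension. If $\chi$ took a value $p$ with $|p|>R$, then $f=(\langle x,p\rangle-|p|^2)^{-1}$ would produce a pole. The last assertion is Liouville's theorem. ∎

### 4.2 The shape of $X$

Assume (b). Let $\gamma$ be an arc contained in $Z$ with $\gamma(0)=0$. Recall that a germ vanishing on all such arcs vanishes on $Z$.

*The field $X$ vanishes on $Z$.* We have
$$\hat y_{\varepsilon,f}\circ\gamma=y_1\circ\gamma=\sum_j p_j(\varepsilon)\tau^j,$$
with $|p_j|\le C^{j+1}$ on $\Delta$. By (5), $p_j$ is a polynomial of degree at most $2dj$. Its coefficients are therefore also bounded by $C^{j+1}$. Hence $\sup_n|X^nf(\gamma(\tau))|<\infty$ for $\tau$ in a disc independent of $f$. So $s\mapsto f(\exp(sX)\gamma(\tau))$ is entire for every $f$, and Lemma 3 gives $X(\gamma(\tau))=0$.

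It follows that $\psi=X(P)/P$ is holomorphic, since $dP/P$ has only simple poles along $Z$.

*The function $\psi$ vanishes on $Z$.* By induction, $X^n(P^l)/P^l=(l\psi)^n$ on $Z$. Thus $\psi(0)=0$ by (5). Take $f=P^l$. The function $y_{l+1}/P^l$ is holomorphic on $B_r$ by $(**)$, and its composition with $\gamma$ is $(1-\varepsilon l\,\psi\circ\gamma)^{-1}$. This function is therefore holomorphic on a disc independent of $l$. The open mapping theorem forces $\psi\circ\gamma=0$.

Let $P_i$ be the irreducible factors of $P$, with multiplicities $m_i$ and zero sets $Z_i$. Let $q_i\ge1$ be the largest integer such that $P_i^{q_i}$ divides both $X$ and $\psi$. Let $Q$ be $\prod P_i^{q_i}$ times any unit, and put $L=X/Q$.

Since $L(P)/P=\psi/Q$ is holomorphic, so is each $L(P_i)/P_i$. Hence $\phi=L(Q)/Q$ is holomorphic. If $L$ vanishes on $Z_i$, then $\phi/q_i=\psi/(m_iQ)$ on $Z_i$. By maximality of $q_i$,
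$$L\text{ and }\phi\text{ do not both vanish identically on any }Z_i.\tag{9}$$

Define $\Psi(\eta,x)$ and $w(\eta,x)$ by
$$\partial_\eta\Psi=wL(\Psi),\qquad\partial_\eta w=w^2\phi(\Psi),\qquad(\Psi,w)|_{\eta=0}=(x,1).\tag{10}$$
The functions $Q(\Psi)$ and $wQ(x)$ solve the same linear initial value problem, so they are equal. Therefore $\exp(sX)x=\Psi(sQ(x),x)$. It follows that
$$X^nf=Q^na_n,\qquad f(\Psi(\eta,x))=\sum_n a_n(x)\frac{\eta^n}{n!},\qquad \sup_{B_{R/2}}|a_n|\le C^{n+1}n!\,\|f\|.\tag{11}$$
For $f=Q$ we have $a_n=Qb_n$, where $w=\sum b_n\eta^n/n!$.

### 4.3 The level

*We claim that $q_i=km_i$ for each $i$.* Write $q=q_i$, $m=m_i$ and $\kappa=km$. By (9), choose a smooth point $z$ of $Z$ in $Z_i\cap B_r$ with $(L(z),\phi(z))\ne0$. Take a transversal arc through $z$ with $P\circ\gamma=t^m$ and $Q\circ\gamma=c_*t^q+\cdots$, where $c_*\ne0$.

Write $\hat u_\varepsilon=\sum c_j(\varepsilon)t^j$. Lemma 2 and (11) give
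$$\sup_\Delta|c_j|\le C^{j+1}j!^{\sigma}\tag{12}$$
both for $\sigma=1/\kappa$ and for $\sigma=1/q$.

Suppose $\kappa\ne q$. Then (12) holds for some $\sigma<1/q$. This is clear if $\kappa>q$. If $\kappa<q$, the function $\sum c_j\xi^j/\Gamma(1+j/\kappa)$ is entire of order at most $(1/\kappa-1/q)^{-1}$. It is bounded by $Ce^{C|\xi|^\kappa}$ on the rays of Lemma 2, uniformly in $\varepsilon$. The bound on the order depends only on $X,P,k$, so we may have chosen the gaps of $\Theta$ small enough to apply Phragmén–Lindelöf. A bound of the same form then holds on all of $\mathbb C$, and (12) holds with $\sigma=0$.

Now $c_{qn}$ is a polynomial in $\varepsilon$ of degree at most $n$, and its coefficient of $\varepsilon^n$ is $c_*^na_n(z)$. Cauchy's inequality on $\Delta$ gives $|a_n(z)|\le C^{n+1}n!^{q\sigma}$, with $q\sigma<1$. Hence $f(\Psi(\cdot,z))$ is entire for every $f$, and Lemma 3 gives $L(z)=0$.

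The same argument, applied to $f=Q$ and $c_{q(n+1)}$, shows that $w(\eta,z)=(1-\eta\phi(z))^{-1}$ is entire. So $\phi(z)=0$, a contradiction. This proves the claim.

Thus $k=p_0/p_1$ is rational, and we can choose the unit in $Q$ so that $Q^{p_1}=P^{p_0}$. By (S2), condition (b) holds for $(Q,1)$. If we show that $\phi(0)\neq0$ and $-L/\phi$ is stable, then (c) holds with $V=kL/\phi$.

From now on we may therefore assume $k=1$ and $Q=P$. This is also the setting of Theorem B(ii), where (10) and (11) hold directly.

### 4.4 Continuation of the flow

**Lemma 4.** *Assume $\mathrm U(R,\Theta)$, and let $\varepsilon_0$ be the centre of $\Delta$. For each $\theta\in\Theta$ there is an infinite open sector $S$, bisected by $\theta+\arg\varepsilon_0$, with the following property. For every $z\in Z\cap B_r$, the solution $(\Psi,w)(\cdot,z)$ of (10) extends holomorphically to $S$, and $|\Psi|\le R$ there.*

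*Proof.* Take an arc through $z$ with $P\circ\gamma=t^m$. Let $a_{nj}$ be the coefficient of $t^{mj}$ in $a_n\circ\gamma$. Average $\hat u_\varepsilon(\zeta t)$ over the $m$-th roots of unity $\zeta$, and put $T=t^m$. Lemma 2 shows that $\sum\varepsilon^na_{nj}T^{n+j}$ is 1-summable in the direction $\theta$, uniformly for $\varepsilon\in\Delta$.

Apply the Borel transform $T^l\mapsto\xi^l/l!$, and put $\lambda=1/\varepsilon$ and $\eta=\varepsilon\xi$. We obtain
$$G(\eta,\lambda)=\sum_{n,j}a_{nj}\lambda^j\frac{\eta^{n+j}}{(n+j)!}.$$
By (11) and the inequality $n!/(n+j)!\le1/j!$, this series converges on $D\times\mathbb C$, for a disc $D$ about $0$ independent of $f$.

Shrink $\Delta$ about its centre, choose $S$ narrow, and put $\Omega=D\cup S$. By uniform summability, the functions $G(\cdot,\lambda)$ with $1/\lambda\in\Delta$ extend to a locally bounded family on $\Omega$. The extension is holomorphic in $\lambda$ by the theorems of Vitali and Morera, because it is so over $D$.

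Expand $G=\sum g_l(\eta)(\lambda-1/\varepsilon_0)^l$. The subharmonic functions $l^{-1}\log|g_l|$ are locally uniformly bounded above on $\Omega$. They tend to $-\infty$ uniformly on a smaller disc about $0$. By the two-constants theorem, they tend to $-\infty$ locally uniformly on $\Omega$. Hence $G$ is holomorphic on $\Omega\times\mathbb C$.

We can now set $\lambda=0$. We have $G(\eta,0)=f(\Psi(\eta,z))$, so Lemma 3 extends $\Psi$ with $|\Psi|\le R$. For $f=P$ we have $\partial_\eta\partial_\lambda G(\eta,0)=w(\eta,z)$, which extends $w$. ∎

For fixed $\eta\in S$, the map $\Psi(\eta,\cdot)$ is holomorphic near $Z\cap B_r$, by holomorphic dependence on initial conditions.

### 4.5 The dynamics

**Step 1: $L(0)=0$.** Otherwise $|\Psi(\eta,0)|\ge c$ on a small circle about $\eta=0$. This contradicts Lemma 4 for $R<c$.

**Step 2: under (b), $\phi(0)\ne0$.** Suppose $\phi(0)=0$. Then $(0,1)$ is an equilibrium of (10). By Gronwall's inequality, the solution exists and stays near it for $|\eta|\le T$ whenever $|x|\le ce^{-CT}$.

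Let $\gamma$ be an arc in $Z$ with $\gamma(0)=0$. By Cauchy's inequality, each Taylor coefficient in $\tau$ of $\Psi(\eta,\gamma(\tau))$ is an entire function of $\eta$ of exponential type. By Lemma 4, it is bounded on a family of rays whose gaps are less than $\pi$. By Phragmén–Lindelöf and Liouville it is constant. Hence $L\circ\gamma=0$.

Now $w=(1-\eta\,\phi(\gamma(\tau)))^{-1}$. By Lemma 4 this has no pole in $S$ for any small $\tau$. Since $\phi(\gamma(0))=0$, the open mapping theorem gives $\phi\circ\gamma=0$. So $L$ and $\phi$ both vanish on $Z$, contradicting (9).

The remaining steps use only $\phi_0:=\phi(0)\ne0$ and a single direction. Put $V=L/\phi$, and let $\Phi_s$ be the real flow of $-V$. We need the following standard fact.

> Holomorphic functions on $Z\cap B_r$ that are bounded by a fixed constant are uniformly Lipschitz on $Z\cap B_{r/4}$.

Indeed, the restriction map $\mathcal O(B_r)\to\mathcal O(Z\cap B_r)$ is a continuous surjection of Fréchet spaces [GR], hence open. So such functions have extensions that are uniformly bounded on $B_{r/2}$.

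**Step 3: stability within $Z$.** This fact and Step 1 give $|\Psi(\eta,z)|\le C|z|$ for $\eta\in S$ and small $z\in Z$. Choose a ray in $S$ on which $1-\phi_0\eta\ne0$. Uniformly along this ray, (10) gives
$$\frac1w=1-\int_0^\eta\phi(\Psi)\,d\eta=(1-\phi_0\eta)\big(1+O(|z|)\big).$$
So $\sigma=-\log w$ has uniformly bounded imaginary part, and its real part takes every value in $[0,\infty)$.

By (10), $\partial_\eta\Psi=-(\partial_\eta\sigma)V(\Psi)$. For small $z$, the curve $\chi=\exp(i\operatorname{Im}\sigma\,V)\Psi$ is defined along the whole ray and is bounded by $C|z|$. It starts at $z$ and satisfies $d\chi=-V(\chi)\,d\operatorname{Re}\sigma$. Hence $\chi=\Phi_{\operatorname{Re}\sigma}(z)$. We conclude that $|\Phi_s(z)|\le C|z|$ for all $s\ge0$ and all small $z\in Z$.

**Step 4: stability in a full neighbourhood.** For small $z\in Z$ put $\varrho(z)=\sup_{s\ge0}|\Phi_s(z)|$. This function is Lipschitz by the fact above. It satisfies
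$$|z|\le\varrho(z)\le C|z|,\qquad\varrho(\Phi_1z)\le\varrho(z).$$

Let $\nu=\operatorname{ord}P$. Weierstrass preparation gives $\operatorname{dist}(x,Z)\le C|P(x)|^{1/\nu}$. Put $x_j=\Phi_j(x)$, and suppose that $x_0,\dots,x_n$ lie in a fixed small ball. Since $P(x_j)=e^{-j}P(x)$, there are points $z_j\in Z$ with
$$|x_j-z_j|\le C|x|e^{-j/\nu}\qquad(j\le n+1).$$
For $j\le n$ it follows that
$$\varrho(z_{j+1})\le\varrho(\Phi_1z_j)+C|z_{j+1}-\Phi_1z_j|\le\varrho(z_j)+C|x|e^{-j/\nu}.$$
Summing gives $|x_{n+1}|\le C|x|$, with $C$ independent of $n$. For small $x$ the induction continues forever. So $-V$ is stable.

This proves (b)⇒(c). Lemmas 1 and 4, together with Steps 1, 3 and 4, prove the contrapositive of Theorem B(ii). Theorems A and B are proved. ∎

## 5. Consequences

**Diagonal fields.** Let $P=x^\alpha$, $L=\sum\mu_jx_j\partial_j\neq0$ and $\phi=\sum\alpha_j\mu_j$. By Theorem A, *all equations (1) have $P$-1-summable solutions if and only if $\phi\ne0$ and $\operatorname{Re}(\mu_j/\phi)\ge0$ for all $j$.* This gives the exact range of the summability theorem of [C].

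**Which germs occur.** *Let $P$ have an isolated critical point. Then (a) holds for some $X$ and $k$ if and only if $P$ is weighted homogeneous, with positive weights, in suitable coordinates.*

Indeed, $V(P)=P$ puts $P$ in its Jacobian ideal. By Saito's theorem [S], this is equivalent to weighted homogeneity. Conversely, take $X=PV$ with $V$ the Euler field.

**Changing the germ does not help.** *Suppose that the solution of each admissible system $Xy=F$ is summable for some germ and level depending on $F$. Then (c) holds for some $(P,k)$.*

Some solution $\hat y_0$ diverges. Otherwise (c) would hold for a fixed $P$ and every $k$, whereas $h=X(P)/P$ determines $k$. Let $\hat y_0$ be $P$-$k$-summable. Apply the hypothesis to the direct sum of its system with any other admissible system. By (S2), the solution of the other system is $P$-$k$-summable too. So (a) holds.

**Small divisors.** Let $\omega>0$ be irrational. Let $Y$ be a holomorphic vector field in $(x_1,x_2)$ with $Y(0)=0$ and linear part $x_1\partial_1-\omega x_2\partial_2$. *All admissible systems*
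$$x_0^2\,\partial_{x_0}y+i\,x_0\,Yy=F(x,y)$$
*have $x_0$-1-summable solutions if and only if $Y$ is analytically linearizable. This holds for every such $Y$ if and only if $\omega$ is a Brjuno number.*

By Theorem A, summability is equivalent to stability of the flow $\Phi_s$ of $-iY$. The maps $D\Phi_s(0)$ are unitary, so linearizability implies stability. Conversely, under stability, any limit of the normal family $T^{-1}\int_0^TD\Phi_s(0)^{-1}\Phi_s\,ds$, as $T\to\infty$, linearizes the flow. Finally, all such $Y$ are linearizable exactly when $\omega$ is a Brjuno number [Br, Y, PMY].

## 6. Proof of Theorem C

Each $PV_i$ raises order and $A_\emptyset$ is invertible. So the formal solution exists and is unique, as in Section 2.

### 6.1 The convolution equation

Replace $PV_i$ in (3) by $\tilde X_i=tV_i+\phi_it^2\partial_t$. Solutions of the lifted equation give solutions of (3) on setting $t=P$.

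Let $w_0$ be the holomorphic solution of $\mathcal F(x,w_0,0)=0$ with $w_0(0)=0$. Then $\tilde X_Iw_0=t^{|I|}g_I(x)$ with $g_I(0)=0$. Substituting $w_0+W$, where $W=O(t)$, gives
$$\sum_IA_I\tilde X_IW+\mathcal H\big(t,x,(\tilde X_IW)_I\big)=0 .\tag{13}$$
The holomorphic map $\mathcal H$ has no terms of degree at most one, and $\mathcal H(0,x,0)=0$.

Use the Borel transform $t^{j+1}\mapsto\xi^j/j!$. It turns products into convolutions. It turns $\tilde X_i$ into $\hat X_i=JV_i+\xi\phi_i$, where $J=\int_0^\xi$. Since $J\xi=\xi J-J^2$,
$$\hat X_I=\sum_{j=0}^{|I|}\xi^{|I|-j}J^jD_{I,j}.$$
Here $D_{I,j}$ is a linear combination of products of the $V_i$ and $\phi_i$, each containing at most $j$ vector fields. The products with exactly $j$ fields arise by choosing $V_i$ at $j$ positions of $I$ and $\phi_i$ at the others.

Let $E_n$ be the space of homogeneous polynomials of degree $n$, with the supremum norm $|\cdot|_\infty$ on the unit sphere. Write $D_{I,j}=\sum_{l\ge0}D^l_{I,j}$, where $D^l_{I,j}$ raises degree by $l$. Cauchy's inequalities give
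$$|D^l_{I,j}u|_\infty\le C^{l+1}(n+1)^j|u|_\infty\qquad(u\in E_n).\tag{14}$$

For $n\ge1$, $u\in E_n$ and $|x|=1$, the linear part $V_i^0$ of $V_i$ satisfies
$$|V_i^0u(x)-n\,v_i(x)u(x)|\le C\sqrt n\,|u|_\infty.\tag{15}$$
To see this, write $DV_i(0)x=v_i(x)x+x'$ with $x'\perp x$. Euler's identity handles the first component. For the second, apply Cauchy's inequality to $\zeta\mapsto u(x+\zeta x')$. This function is bounded by $e^{1/2}|u|_\infty$ when $|\zeta x'|\le n^{-1/2}$.

Write $M_m(v(x)+s\varphi)=\sum_{j=0}^mc_j(x)s^{m-j}$, so that $c_0=M_m(\varphi)$. Iterating (15) gives, on the unit sphere,
$$n^{-j}\sum_{|I|=m}A_ID^0_{I,j}u=c_j(x)u+O(n^{-1/2}|u|_\infty)\qquad(u\in E_n^N).\tag{16}$$

### 6.2 The linear estimate

Fix a direction $\theta$ as in the theorem. Let $\Omega$ be the union of a small disc about $0$ and a narrow infinite sector about $\theta$, chosen so that
$$\|M(\xi\varphi)^{-1}\|\le C(1+|\xi|)^{-m}\qquad\text{on }\Omega.$$
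For $E_n$-valued or $E_n^N$-valued functions on $\Omega$, put
$$\|Y\|_n=\sup\int|Y(\xi)|_\infty\exp\Big(-\kappa|\xi|-\frac{n\Lambda|\xi|}{1+|\xi|}\Big)|d\xi| .$$
The integral is taken over the intersection of $\Omega$ with a ray from $0$, and the supremum is over all such rays. The term containing $\Lambda$ allows a bounded loss of radius in $x$.

Let
$$\mathcal L=\sum_{I,j}A_I\xi^{|I|-j}J^jD^0_{I,j}$$
be the degree-preserving part of $\sum A_I\hat X_I$. Its terms with $j=0$ sum to $M(\xi\varphi)$.

**Lemma 5.** *The operator $\mathcal L$ is bijective on holomorphic maps $\Omega\to E_n^N$. There are $\Lambda,\kappa_0,C$ such that, for all $n\ge0$ and $\kappa\ge\kappa_0$,*
$$\sum_{j=0}^m(n+1)^j\big\|(1+|\xi|)^{m-j}J^jY\big\|_n\le C\|\mathcal LY\|_n .$$

*Proof.* The equation $\mathcal LY=G$ is a linear differential equation of order $m$ for $J^mY$, with zero initial data and invertible leading coefficient. Since $\Omega$ is simply connected, $\mathcal L$ is bijective.

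*Large $n$.* On a ray, write $\xi=e^{i\alpha}(e^\tau-1)$ and put
$$u_j=e^{(m-j)\tau}(ne^{-i\alpha}J)^jY,\qquad u=(u_1,\dots,u_m).$$
Then $\partial_\tau u_j=nu_{j-1}+(m-j)u_j$ for $j\ge1$. The matrix $e^{-im\alpha-m\tau}M(\xi\varphi)$ equals $c_0+O(e^{-\tau})$ and has a bounded inverse. In $\mathcal LY$, the terms with $|I|<m$ and $j\geq 1$ are $O(e^{-\tau}|u|_\infty)$. So (16) gives, on the unit sphere,
$$u_0=-\sum_{j\ge1}c_0^{-1}c_j(x)u_j+O\big((e^{-\tau}+n^{-1/2})|u|_\infty+|G|_\infty\big).\tag{17}$$
Thus $n^{-1}\partial_\tau u=\Gamma(x)u$ up to an error of the same form, where $\Gamma(x)$ is the block companion matrix of $\sum c_0^{-1}c_j(x)s^{m-j}$.

By (H), the eigenvalues of $\Gamma(x)$ have negative real part. Lyapunov's equation and compactness of the sphere give a continuous family of Hermitian products with
$$\operatorname{Re}\langle\Gamma(x)u,u\rangle_x\le-3c|u|_x^2 .$$
The function $E(\tau)=\max_{|x|=1}|u(\tau,x)|_x$ is locally Lipschitz and vanishes at $0$. Almost everywhere,
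$$E'\le n\big(-3c+\Lambda e^{-\tau}+\Lambda n^{-1/2}\big)E+Cn|G|_\infty ,$$
with constants independent of $n$ and of the ray. This inequality fixes our choice of $\Lambda$.

In the variable $\tau$, the weight in $\|\cdot\|_n$, including the Jacobian, is
$$\mu(\tau)=\exp\big(\tau-\kappa(e^\tau-1)-n\Lambda(1-e^{-\tau})\big).$$
It satisfies $\mu'/\mu\le1-n\Lambda e^{-\tau}$. So there is $n_0$, independent of $\kappa$, such that for $n\ge n_0$
$$(\mu E)'+cn\,\mu E\le Cn\,\mu|G|_\infty .$$
Integrating gives $\int\mu E\le C\int\mu|G|_\infty$. This bounds the terms with $j\ge1$, and (17) bounds the term with $j=0$.

*Small $n$.* For $n<n_0$ the equation gives
$$(1+|\xi|)^m|Y|_\infty\le C|G|_\infty+C\sum_{j\ge1}(1+|\xi|)^{m}|J^jY|_\infty .$$
Consider the $L^1$ norm on a finite segment from $0$, with our weight multiplied by $(1+|\xi|)^m$. For this norm, $J$ has operator norm at most $1/(\kappa-m)$. So the last sum can be absorbed when $\kappa$ is large. ∎

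### 6.3 The fixed point

Let $r>0$ be small and take $\kappa=1/r$. Let $\mathcal A$ be the space of series $Y=\sum Y_n$, with $Y_n:\Omega\to E_n$ holomorphic, for which
$$\|Y\|=\sum_n r^n\|Y_n\|_n<\infty .$$
It is complete, because $\|\cdot\|_n$ dominates the $L^1$ area norm on compact sets. It is a Banach algebra under convolution, because $\rho/(1+\rho)$ is increasing in $\rho$. The constant function $1$, which is the Borel transform of $t$, has norm at most $r$. Multiplication by each $x_i$ also has norm at most $r$.

By (14) and Lemma 5, as operators on $\mathcal A^N$,
$$\|\hat X_I\mathcal L^{-1}\|\le C,\qquad\Big\|\Big(\sum_I A_I\hat X_I-\mathcal L\Big)\mathcal L^{-1}\Big\|\le Cr,$$
with $C$ independent of small $r$. In terms of $G=\mathcal LY$, the Borel transform of (13) is
$$G=-\Big(\sum_I A_I\hat X_I-\mathcal L\Big)\mathcal L^{-1}G-\mathcal H_*\big(1,x,(\hat X_I\mathcal L^{-1}G)_I\big).$$
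Here $\mathcal H_*$ is the Taylor series of $\mathcal H$, with convolution products in all variables except $x$. It is well defined because $\mathcal H(0,x,0)=0$.

On the ball $\|G\|\le r$, the right side has norm $O(r^2)$ and Lipschitz constant $O(r)$. For small $r$ it has a fixed point, and $Y=\mathcal L^{-1}G\in\mathcal A^N$.

Put $r'=re^{-\Lambda}$. The integrals of $e^{-\kappa|\xi|}\sum_n r'^{\,n}|Y_n(\xi)|_\infty$ along rays are uniformly bounded. By the sub-mean value inequality, $Y$ is a holomorphic map $\Omega\to H_{r'}^N$, with exponential growth on a smaller sector about $\theta$.

So $Y$ is the Borel transform of a formal solution of (13) that is 1-summable in the direction $\theta$. Now (S1) proves Theorem C. ∎

## 7. Proof of Proposition D

Suppose the conclusion fails. The proofs of Lemmas 1 and 2 apply to $\sum_j(P^mL_m)^jf$. They give summability in one direction, uniformly for $\|f\|\le1$.

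Subtracting a nonnegative multiple of $\alpha$ from $\eta$ does not decrease $\operatorname{Re}s$. We may therefore assume $\eta_i=0$ for some $i$ with $\alpha_i>0$. Put $\beta=\lfloor n\eta\rfloor$ componentwise. Take $f=x^\beta p(P)$, where $p$ is a polynomial of degree less than $m$.

We have $L_mx^\gamma=\tilde\ell(\gamma)x^\gamma$ for a polynomial $\tilde\ell$ with leading form $\ell$. The formal solution is $x^\beta\sum w_jP^j$, where $w_0,\dots,w_{m-1}$ are the coefficients of $p$ and $w_{j+m}=\tilde\ell(\beta+j\alpha)w_j$. As $p$ varies, $Y=\sum w_j\xi^j/j!$ runs through all solutions of
$$Y^{(m)}=\tilde\ell(\beta+\alpha\,\xi\partial_\xi)Y.\tag{18}$$

Restrict the formal solution to a line on which all coordinates other than $x_i$ equal a small nonzero constant. Since $\beta_i=0$, the monomial $x^\beta$ is constant on this line. Uniform summability gives
$$|Y^{(j)}(\xi)|\le K(\xi)\,e^{C_1n}\|p\|\qquad(j<m)\tag{19}$$
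on an open sector. Here $K$ is independent of $n$ and $p$, and $C_1$ is also independent of $\xi$.

Choose a ray $\xi=e^{i\theta+\tau}$ in this sector on which the leading coefficient $1-\ell(\alpha)\xi^m$ of (18) does not vanish. The vector $u=((n^{-1}\partial_\tau)^jY)_{j<m}$ satisfies
$$n^{-1}u'=(\Gamma+o(1))u\qquad(n,\tau\to\infty),$$
where $\Gamma$ is the companion matrix of $s\mapsto\ell(\eta+s\alpha)/\ell(\alpha)$.

Choose $c>0$ smaller than the largest real part of an eigenvalue of $\Gamma$, and different from all these real parts. Split $u=u_++u_-$ along the unstable and stable subspaces of $\Gamma-c$. Put $q(u)=|u_+|^2-|u_-|^2$, using Lyapunov norms. The derivative of $q$ along the flow of $\Gamma-c$ is positive definite. Hence $q(u)'\ge2cn\,q(u)$ for large $n$ and $\tau\ge\tau_0$, with $\tau_0$ fixed.

Take $u(\tau_0)$ to be a fixed vector with $q=1$. Then $|u(\tau)|\ge C^{-1}e^{cn(\tau-\tau_0)}$. Gronwall's inequality for $((n^{-1}\partial_\xi)^jY)_{j<m}$, on the segment from $0$ to $e^{i\theta+\tau_0}$, gives $\|p\|\le e^{C_2n}$.

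Fix $\tau$ with $c(\tau-\tau_0)>C_1+C_2$ and let $n\to\infty$. This contradicts (19). ∎
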